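\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\title{Strong subadditivity for arbitrary subalgebras\\ and convexity of the relative entropy}
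\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A,\B$ be arbitrary subalgebras of a von Neumann algebra $\M$ with a faithful normal state $\omega$, and let $\N$ be generated by the images of $\B$ under the rotated Petz maps from $\M$ to $\A$. We prove that the relative entropies with respect to $\omega$ fulfil $S_\A+S_\B\leq S_\M+S_\N$ in every normal state, and for faithful states we write the difference as a sum of squares. For a trace, this is strong subadditivity. For $\A=\B$ and a half-sided modular inclusion, it is the Quantum Null Energy Condition (QNEC), which is thus an instance of strong subadditivity. For any increasing family of algebras, the second difference of the entropy splits into a nonnegative boundary term and a bulk term; this yields convexity in all states for families that are not half-sided modular. We also obtain a recovery bound for the QNEC and determine the faithful states in which it is an equality.
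\end{abstract}

\section{Introduction}

Much of what is known about entropy in quantum physics rests on a few inequalities. In information theory, the central one is strong subadditivity \cite{LR73}. In quantum field theory, where local algebras are of type III and one works with Araki's relative entropy \cite{Ara76}, an inequality of seemingly different nature has emerged, the Quantum Null Energy Condition (QNEC) \cite{BFKLW16,BFKW19}.

Let us recall it in an example. Shift a wedge region by $tv$, where $v$ is a lightlike vector chosen so that the region grows with $t$. Let $\M_t$ be its algebra, and let $S(t)$ be the relative entropy on $\M_t$ between a state $\psi$ and the vacuum $\omega$. For a free field, and for the coherent state of a classical wave with stress-energy tensor $T$, one finds \cite{CLR20}
\begin{equation}
 S''(t)=2\pi\int_{\text{edge}} T_{\mu\nu}v^\mu v^\nu\;\geq 0 .
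\end{equation}
The QNEC asserts that $S$ is convex in every theory and every state. Ceyhan and Faulkner \cite{CF20} proved this for half-sided modular inclusions and states of finite null energy. Hollands and Longo \cite{HL25} gave a shorter proof under stronger assumptions, and Faulkner \cite{Fau26a} recently removed the assumptions on the state. These proofs express $S'(t)$ as an infimum of the null energy, and so depend on a translation group with positive generator. Spacelike shifts of wedges are considered in \cite{HLM26}, and R\'enyi versions of the QNEC in \cite{KR26,Fau26b}.

Less is known about other families of algebras. Bostelmann, Cadamuro and Del Vecchio \cite{BCD22} treated coherent states on CCR algebras. Under a condition called differential modular position, they estimated $S''$ from below by bulk and boundary terms, and they asked for a theory that covers general inclusions of von Neumann algebras. Faulkner \cite{Fau26a} asks under which conditions convexity should be expected, and whether half-sided modular inclusions might be the only possibility.

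In this paper, we approach both questions through one inequality, which needs no symmetry and no assumption on the position of the algebras. Let $\omega$ be a faithful normal state on a von Neumann algebra $\M$, and write $S_\X$ for the relative entropy between $\psi$ and $\omega$ on a subalgebra $\X$. A subalgebra $\A$ need not admit an $\omega$-preserving conditional expectation, but there is always a canonical substitute, the family of rotated Petz maps $E_s:\M\to\A$, $s\in\mathbb R$. Our main result (Theorem~\ref{thm:main}) is that for all subalgebras $\A,\B\subset\M$ and all normal states $\psi$,
\begin{equation}\label{eq:intro}
 S_\A+S_\B\leq S_\M+S_\N,\qquad\text{where }\N=\{E_s(b):b\in\B,\ s\in\mathbb R\}''.
\end{equation}
Note that $\N$ does not depend on $\psi$.

If $\omega$ is a trace, the $E_s$ are the conditional expectation, and \eqref{eq:intro} contains strong subadditivity. In that case the choice $\A=\B$ gives nothing, since a conditional expectation fixes its range. A Petz map, however, can move its own range. For the wedges $\A=\M_t\subset\M=\M_{t+\epsilon}$, the map $E_s$ is the inward translation by $(1+e^{2\pi s})\epsilon$. Hence $\B=\M_t$ gives $\N=\M_{t-\epsilon}$, and \eqref{eq:intro} becomes
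\begin{equation}
 2S(t)\leq S(t+\epsilon)+S(t-\epsilon).
\end{equation}
Thus the QNEC is strong subadditivity for a pair of coinciding algebras.

The general statement leads to several results that the energy-based proofs do not provide. First, for faithful $\psi$ we compute the difference of the two sides of \eqref{eq:intro} exactly, as an integral of squared norms. Second, for any increasing family of algebras, the second difference of $S$ splits into a nonnegative boundary term and a bulk term. This gives estimates $S''+\kappa S'\geq0$ with a function $\kappa$ that does not depend on the state. It also gives convexity for families in which no inclusion is half-sided modular. Third, the QNEC acquires a remainder: the second difference bounds the error in reconstructing $\psi$ on $\M_{t+\epsilon}$ from its restriction to $\M_t$. Finally, for faithful $\psi$ we show that $S$ is affine on $[a,0]$ if and only if the Connes cocycle of $\psi$ on $\M_0$ lies in $\M_a$ for all negative times. This is a one-sided counterpart of Petz's sufficiency theorem.

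Our proof uses complex interpolation, as developed for recovery bounds in \cite{JRSWW18,SBT17} and carried over to von Neumann algebras in \cite{FHSW22}. The last paper also identifies the Petz maps of a half-sided modular inclusion as translations. Bounded analytic functions of modular time already appear in the QNEC proofs \cite{BFKW19,CF20}. Inequalities of the form \eqref{eq:intro} for true conditional expectations go back to Petz \cite{Pet91}; see also \cite{BCR22}. Our main new step is the isometry of Lemma~\ref{lem:glue}, which replaces the commuting square condition used there.

The paper is organized as follows. Sec.~\ref{sec:data} introduces the modular objects we need, and Sec.~\ref{sec:identity} proves the main theorem. We apply it to families of algebras in Sec.~\ref{sec:families} and to half-sided modular inclusions in Sec.~\ref{sec:hsm}. Examples follow in Sec.~\ref{sec:examples} and conclusions in Sec.~\ref{sec:conclusions}. The appendix lists the standard facts that we use.

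\section{Subalgebras and their modular data}\label{sec:data}

Throughout, $\M$ is a von Neumann algebra on $\hcal$ with a cyclic and separating unit vector $\Omega$, and $\omega=\scal{\Omega}{\cdot\,\Omega}$. Scalar products are linear in the second argument. By a subalgebra we mean a von Neumann subalgebra containing $1$.

A subalgebra $\X$ acts faithfully on $\hcal_\X:=\overline{\X\Omega}$. We denote its modular objects there by $J_\X$ and $\Delta_\X$, and set $\sigma_s^\X=\Ad\Delta_\X^{is}$. For a normal state $\psi$ on $\M$, we write $S_\X=S_\X(\psi)$ for the relative entropy between $\psi$ and $\omega$ on $\X$.

Suppose that $\psi$ is faithful, and let $\xi_\X\in\hcal_\X$ be the vector in the natural cone that represents $\psi$ on $\X$. The relative modular operator $\Delta_{\psi,\X}$ is positive and injective, $\X\Omega$ is a core for its square root, and for $x,y\in\X$,
\begin{equation}\label{eq:rel}
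 \Delta_{\psi,\X}^{1/2}x\Omega=J_\X x^*\xi_\X,\qquad
 \scal{\Delta_{\psi,\X}^{1/2}x\Omega}{\Delta_{\psi,\X}^{1/2}y\Omega}=\psi(yx^*).
\end{equation}
The Connes cocycle and the relative entropy are
\begin{equation}\label{eq:cocycle}
 u_s^\X=\Delta_{\psi,\X}^{is}\Delta_\X^{-is}\in\X,\qquad
 S_\X=\scal{\xi_\X}{\log\Delta_{\psi,\X}\,\xi_\X}.
\end{equation}
The automorphisms $\Ad\Delta_{\psi,\X}^{is}$ preserve $\psi$ on $\X$, and they agree with $\Ad\Delta_\X^{is}$ on the commutant of $\X$.

\subsection{Petz maps and shadows}

The formula
\begin{equation}\label{eq:j}
 j_s^\X(x):=\Delta_\X^{is}J_\X xJ_\X\Delta_\X^{-is}
 =\Delta_{\psi,\X}^{is}J_\X xJ_\X\Delta_{\psi,\X}^{-is}
\end{equation}
defines an antilinear $*$-isomorphism from $\X$ onto its commutant on $\hcal_\X$. Let $\A$ be a subalgebra, and let $e\in\A'$ be the projector onto $\hcal_\A$. For $x\in\M$, the compression of $j_s^\M(x)$ to $\hcal_\A$ commutes with $\A$. We can therefore define:

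\begin{definition}
The \emph{rotated Petz maps} $E_s:\M\to\A$, $s\in\mathbb R$, are given by
\begin{equation}\label{eq:petz}
 j_s^\A(E_s(x))=e\,j_s^\M(x)\restriction\hcal_\A .
\end{equation}
The \emph{shadow} of a subalgebra $\B\subset\M$ in $\A$ is $\sh_\A(\B):=\{E_s(b):b\in\B,\ s\in\mathbb R\}''\subset\A$.
\end{definition}

The maps $E_s$ are linear, unital and positive, and $\omega\circ E_s=\omega$. The map $E_0$ is the generalized conditional expectation of Accardi and Cecchini \cite{AC82}. If there is an $\omega$-preserving conditional expectation onto $\A$, then all $E_s$ are equal to it. If instead $\Omega$ is cyclic for $\A$, then $e=1$ and
\begin{equation}\label{eq:petzcyclic}
 E_s=\Ad\big(J_\A\Delta_\A^{-is}\Delta_\M^{is}J_\M\big).
\end{equation}

\subsection{Conditional cocycles}

In the rest of this section, $\psi$ is faithful. For subalgebras $\N\subset\A$, we define the \emph{conditional cocycle}
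\begin{equation}\label{eq:w}
 w_s^{\A|\N}:=u_s^\A\,\sigma_s^\A(u_{-s}^\N)\in\A,
 \qquad\text{so that}\quad w_s^{\A|\N}\Omega=\Delta_{\psi,\A}^{is}u_{-s}^\N\Omega .
\end{equation}
We say that a family of unitaries $p_s\in\M$ has \emph{rate} $\alpha\in\mathbb R$ if $\psi(p_s)=1+i\alpha s+o(s)$ as $s\to0$.

\begin{lemma}\label{lem:rate}
\begin{enumerate}[(a)]
\item If $p_s$ and $q_s$ have rates $\alpha$ and $\alpha'$, then $p_s^*$ has rate $-\alpha$ and $p_sq_s$ has rate $\alpha+\alpha'$.
\item If $S_\A<\infty$, then $w_s^{\A|\N}$ has rate $S_\A-S_\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the first claim is clear. With $\xi=\xi_\M$, we have $\|(p_s^*-1)\xi\|^2=2-2\re\psi(p_s)=o(s)$, and likewise $\|(q_s-1)\xi\|^2=o(s)$. The second claim then follows from
\[
 \psi(p_sq_s)=\psi(p_s)+\psi(q_s)-1+\scal{(p_s^*-1)\xi}{(q_s-1)\xi}.
\]

For (b), let $\X=\A$ or $\X=\N$, so that $S_\X<\infty$. By \eqref{eq:rel}, $\psi(u_s^\X)=\scal{\xi_\X}{\Delta_{\psi,\X}^{is}\xi_\X}$. This is the characteristic function of the distribution of $\log\Delta_{\psi,\X}$ in the vector $\xi_\X$. The negative part of this distribution has a finite mean, since $\Delta_{\psi,\X}^{-1/2}\xi_\X=\Omega$, and the total mean is $S_\X$. Hence $u_s^\X$ has rate $S_\X$. Again by \eqref{eq:rel},
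\[
 \psi(w_s^{\A|\N})=\scal{\Delta_{\psi,\A}^{1/2}\Delta_{\psi,\A}^{-is}\Omega}{\Delta_{\psi,\A}^{1/2}u_{-s}^\N\Omega}
 =\psi\big(u_{-s}^\N(u_{-s}^\A)^*\big),
\]
and (a) gives the result.
\end{proof}

\subsection{Gluing of states}\label{sec:glue}

We now fix subalgebras with
\begin{equation}\label{eq:square}
 \A,\B\subset\M,\qquad \sh_\A(\B)\subset\N\subset\A .
\end{equation}
From the restrictions of $\psi$ to $\A$ and $\B$, we construct states on all of $\M$.

Let $W:\hcal_\N\to\hcal_\A$ be the isometry given by $Wn\xi_\N=n\xi_\A$, $n\in\N$. It intertwines the actions of $\N$. We define the unit vectors
\begin{equation}\label{eq:zeta}
 \zeta_s:=WJ_\N\Delta_{\psi,\N}^{-is}\Omega,\qquad \eta_s:=\Delta_{\psi,\A}^{is}J_\A\zeta_s
\end{equation}
in $\hcal_\A$. The next lemma is the only place where the condition on the shadow is used.

\begin{lemma}\label{lem:glue}
The map $b\Omega\mapsto j_s^\M(b)\eta_s$, $b\in\B$, extends to an antilinear isometry $T_s:\hcal_\B\to\hcal$.
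\end{lemma}

\begin{proof}
The vector $J_\N\Delta_{\psi,\N}^{-is}\Omega=J_\N u_{-s}^\N J_\N\Omega$ arises from $\Omega$ by a unitary in the commutant of $\N$. Hence it induces the state $\omega$ on $\N$, and so does $\zeta_s$. Using \eqref{eq:petz}, then \eqref{eq:j}, and then $E_s(b^*b)\in\N$, we find
\[
 \|j_s^\M(b)\eta_s\|^2=\scal{\eta_s}{j_s^\A(E_s(b^*b))\eta_s}
 =\scal{\zeta_s}{E_s(b^*b)\zeta_s}=\omega(E_s(b^*b))=\|b\Omega\|^2 .\qedhere
\]
\end{proof}

We can thus define two more unit vectors,
\begin{equation}\label{eq:Xi}
 \Xi_s:=T_s\Delta_{\psi,\B}^{-is}\xi_\B,\qquad \Psi_s:=\Delta_{\psi,\M}^{is}\xi_\M .
\end{equation}
The vector $\Psi_s$ induces $\psi$ on $\M$. We denote the state induced by $\Xi_s$ on $\M$ by $\psi_s$ and call it the \emph{glued state}. By construction, it depends on $\psi$ only through the restrictions to $\A$ and $\B$.

\begin{lemma}\label{lem:cont}
If faithful normal states $\psi^{(k)}$ converge in norm to the faithful state $\psi$, then for each $s$, the associated objects $w_s^{\A|\N}$, $w_s^{\M|\B}$, $\Psi_s$ and $\Xi_s$ converge strongly to those of $\psi$.
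\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Acont}, the vectors $\xi_\X$ and the unitaries $\Delta_{\psi,\X}^{is}$, $u_s^\X$ converge for every subalgebra $\X$. This covers the conditional cocycles and $\Psi_s$. The isometries $W$ converge on the dense set $\N\xi_\N$, hence strongly. Therefore $\eta_s$ converges, and so the isometries $T_s$ converge on $\B\Omega$, hence strongly. This gives convergence of $\Xi_s$.
\end{proof}

\section{The entropy identity}\label{sec:identity}

We will show that the overlap of the two conditional cocycles extends to an analytic function, bounded by $1$, on a strip. The entropy difference in \eqref{eq:intro} is its derivative at a boundary point.

\subsection{Functions on a strip}

Let $\Sigma=\{z\in\mathbb C:0<\re z<\frac12\}$. Given bounded measurable functions $f_0,f_1$ on $\mathbb R$, the Poisson integral with boundary values $f_0(s)$ at $is$ and $f_1(s)$ at $\frac12+is$ is
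\begin{equation}\label{eq:poisson}
 f(x+iy)=\int\frac{\sin(2\pi x)\,f_0(y+s)}{\cosh2\pi s-\cos2\pi x}\,ds
 +\int\frac{\sin(2\pi x)\,f_1(y+s)}{\cosh2\pi s+\cos2\pi x}\,ds .
\end{equation}
We call $(f_0,f_1)$ an \emph{analytic pair} if $f$ is holomorphic on $\Sigma$. Every bounded holomorphic function on $\Sigma$ arises in this way from its boundary values. By dominated convergence, a pointwise limit of uniformly bounded analytic pairs is an analytic pair. We also use the probability measure
\[
 d\mu(s)=\frac{\pi\,ds}{2\cosh^2\pi s}.
\]

\begin{lemma}\label{lem:strip}
Let $(f_0,f_1)$ be an analytic pair with $|f_0|,|f_1|\leq1$. Suppose that $f_0(s)=1-iDs+o(s)$ as $s\to0$, with $D\in\mathbb R$. Then
\begin{equation}\label{eq:julia}
 D=\pi\int\frac{1-\re f_0(s)}{\sinh^2\pi s}\,ds+\pi\int\frac{1-\re f_1(s)}{\cosh^2\pi s}\,ds,
 \qquad D\geq-\int\log|f_1(s)|^2\,d\mu(s).
\end{equation}
\end{lemma}

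\begin{proof}
The boundary values of $g(z)=(1-f(z))/z$ are bounded by some constant $C$. For $\delta>0$, the function $(1-f(z))/(z+\delta)$ is bounded and holomorphic, and its boundary values are bounded by $C$ as well. Letting $\delta\to0$, we obtain $|g|\leq C$ on $\Sigma$. The boundary value of $g$ at $is$ tends to $D$ as $s\to0$. Hence \eqref{eq:poisson}, applied to $g$, yields
\[
 f(x)=1-Dx+o(x)\quad\text{as }x\searrow0 .
\]
Now apply \eqref{eq:poisson} to $1-\re f$ at $y=0$, divide by $\sin2\pi x$, and let $x\searrow0$. The left-hand side tends to $D/2\pi$. On the right, we use monotone convergence in the first integral and dominated convergence in the second. This gives the identity in \eqref{eq:julia}.

Since $f$ is bounded, $\log|f|$ is at most the Poisson integral of its boundary values. With $|f_0|\leq1$, this gives
\[
 \frac{-\log|f(x)|}{\sin2\pi x}\geq\int\frac{-\log|f_1(s)|}{\cosh2\pi s+\cos2\pi x}\,ds .
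\]
The inequality in \eqref{eq:julia} follows by Fatou's lemma.
\end{proof}

\subsection{Analytic continuation}

\begin{proposition}\label{prop:analytic}
Assume \eqref{eq:square}, and let $\psi$ be faithful. Then
\begin{equation}\label{eq:pair}
 f_0(s):=\psi\big(w_s^{\A|\N}(w_s^{\M|\B})^*\big),\qquad f_1(s):=\scal{\Psi_s}{\Xi_s}
\end{equation}
form an analytic pair, and $|f_0|,|f_1|\leq1$.
\end{proposition}

\begin{proof}
The bounds are clear, since the $w_s$ are unitary and $\Psi_s,\Xi_s$ are unit vectors. As $\M'\Omega$ is dense in $\hcal$, the state $\psi$ is a norm limit of states $\psi'$ with $c\,\omega\leq\psi'\leq c^{-1}\omega$ for some $c>0$ depending on $\psi'$. By Lemma~\ref{lem:cont}, we may therefore assume that $\psi$ itself fulfils such bounds. By Lemma~\ref{lem:Aanalytic}, the cocycles then extend to bounded analytic functions $u^\X(z)$ on $|\re z|\leq\frac12$, with
\[
 u^\X(is)=u_s^\X,\qquad u^\X(z)\Omega=\Delta_{\psi,\X}^z\Omega .
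\]

We would like to continue $w_s^{\A|\N}$ as well, but this requires a regularization. For $x\in\A$, set $\tau_t(x)=u_t^\A\sigma_t^\A(x)$, so that $\|\tau_t(x)\|=\|x\|$ and $\tau_t(x)\Omega=\Delta_{\psi,\A}^{it}x\Omega$. For $k\in\mathbb N$ and $z\in\overline\Sigma$, define
\[
 y_k(z):=\sqrt{\frac k\pi}\int e^{-k(t+iz)^2}\,\tau_t\big(u^\N(-z)\big)\,dt\;\in\A .
\]
For each $k$, this function is bounded and strongly$^*$ continuous on $\overline\Sigma$, and holomorphic on $\Sigma$. Evaluating the Gaussian integral gives
\begin{equation}\label{eq:yk}
 y_k(z)\Omega=G_k\,\Delta_{\psi,\A}^z\,u^\N(-z)\Omega,\qquad G_k:=\exp\big(-(\log\Delta_{\psi,\A})^2/4k\big).
\end{equation}

Abbreviate $\Delta_\psi=\Delta_{\psi,\M}$, and for $x\in\M$ set $\Gamma x:=(1+\Delta_\psi^{1/2})x\Omega=x\Omega+J_\M x^*\xi_\M$. The map $\Gamma:\M\to\hcal$ is linear and bounded, and it is continuous for the strong$^*$ topology. Hence
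\begin{equation}
 F_k(z):=\big\langle\Gamma u^\B(\bar z),\;\Delta_\psi^{1-z}(1+\Delta_\psi^{1/2})^{-2}\,\Gamma y_k(z)\big\rangle
\end{equation}
is bounded and continuous on $\overline\Sigma$ and holomorphic on $\Sigma$. It remains to show that its boundary values converge to \eqref{eq:pair}, pointwise and with a uniform bound.

First let $z=is$. From \eqref{eq:w} and \eqref{eq:rel},
\[
 F_k(is)=\scal{\Delta_\psi^{1/2}\Delta_\psi^{is}u_{-s}^\B\Omega}{\Delta_\psi^{1/2}y_k(is)\Omega}
 =\psi\big(y_k(is)(w_s^{\M|\B})^*\big).
\]
Here $y_k(is)$ is an average of the unitaries $\tau_t(u_{-s}^\N)$ with a probability density that concentrates at $t=s$. Thus $|F_k(is)|\leq1$, and $F_k(is)\to f_0(s)$.

Now let $z=\frac12+is$, and put $n=u^\N(-z)$ and $b=u^\B(\bar z)$. Applying \eqref{eq:rel} to $\N$ gives
\[
 J_\N n^*\xi_\N=\Delta_{\psi,\N}^{1/2}n\Omega=\Delta_{\psi,\N}^{-is}\Omega .
\]
Therefore $n^*\xi_\A=Wn^*\xi_\N=\zeta_s$. Applying \eqref{eq:rel} to $\A$, we get $\Delta_{\psi,\A}^zn\Omega=\Delta_{\psi,\A}^{is}J_\A\zeta_s=\eta_s$. By \eqref{eq:yk}, this means $y_k(z)\Omega=G_k\eta_s$. Further, \eqref{eq:rel} and \eqref{eq:j} for $\M$ give
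\[
 \Delta_\psi^{1/2+is}b\Omega=\Delta_\psi^{is}J_\M b^*J_\M\xi_\M=j_s^\M(b)^*\Psi_s .
\]
Together,
\[
 F_k(\tfrac12+is)=\scal{\Delta_\psi^{1/2+is}b\Omega}{y_k(z)\Omega}=\scal{\Psi_s}{j_s^\M(b)\,G_k\eta_s}.
\]
This is bounded uniformly in $k$ and $s$, and it converges to $\scal{\Psi_s}{j_s^\M(b)\eta_s}$. Since $b\Omega=\Delta_{\psi,\B}^{-is}\xi_\B$, we have $j_s^\M(b)\eta_s=\Xi_s$. So the limit is $f_1(s)$.
\end{proof}

\subsection{The main theorem}

We denote by $F(\psi,\varphi)$ the transition probability of two states on $\M$. This is the supremum of $|\scal{\Psi}{\Phi}|^2$ over vectors $\Psi,\Phi$ that induce them in a common representation.

\begin{theorem}\label{thm:main}
Let $\A,\B\subset\M$ and $\sh_\A(\B)\subset\N\subset\A$ be subalgebras. Then every normal state $\psi$ on $\M$ fulfils
\begin{equation}\label{eq:ssa}
 S_\A+S_\B\leq S_\M+S_\N .
\end{equation}
If $\psi$ is faithful and $S_\M<\infty$, then $D:=S_\M+S_\N-S_\A-S_\B$ has the following properties.
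\begin{enumerate}[(a)]
\item It is a sum of squares:
\begin{equation}\label{eq:sos}
 D=\frac\pi2\int\frac{\|(w_s^{\A|\N}-w_s^{\M|\B})^*\xi_\M\|^2}{\sinh^2\pi s}\,ds
 +\frac\pi2\int\frac{\|\Psi_s-\Xi_s\|^2}{\cosh^2\pi s}\,ds .
\end{equation}
\item The glued states approximate $\psi$, in the sense that $D\geq-\int\log F(\psi,\psi_s)\,d\mu(s)$.
\item $D=0$ if and only if $w_s^{\A|\N}=w_s^{\M|\B}$ for all $s\in\mathbb R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi$ be faithful with $S_\M<\infty$. By monotonicity, all four entropies are finite. By Lemma~\ref{lem:rate}, the function $f_0$ in \eqref{eq:pair} fulfils $f_0(s)=1-iDs+o(s)$. Due to Proposition~\ref{prop:analytic}, we can apply Lemma~\ref{lem:strip}.

Both $f_0$ and $f_1$ are scalar products of unit vectors, and for unit vectors $1-\re\scal{\xi}{\xi'}=\frac12\|\xi-\xi'\|^2$. This gives (a). Part (b) follows from $|f_1(s)|^2\leq F(\psi,\psi_s)$.

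If $D=0$, the first integrand in \eqref{eq:sos} vanishes for all $s\neq0$, by continuity. Since $\xi_\M$ is separating, the conditional cocycles agree. Conversely, if they agree, then so do their rates, and $D=0$. This shows (c).

Finally, let $\psi$ be any normal state. We may assume $S_\M(\psi)<\infty$, since otherwise \eqref{eq:ssa} is trivial. For $0<\delta<1$, the state $\psi^\delta=(1-\delta)\psi+\delta\omega$ is faithful, and $S_\X(\psi^\delta)\leq S_\X(\psi)$ by convexity. By (a),
\[
 S_\A(\psi^\delta)+S_\B(\psi^\delta)\leq S_\M(\psi)+S_\N(\psi).
\]
Lower semicontinuity gives \eqref{eq:ssa} as $\delta\to0$.
\end{proof}

\section{Entropies for families of subalgebras}\label{sec:families}

We now consider an increasing family $(\M_t)_{t\in I}$ of subalgebras of $\M$, indexed by an interval $I$. For a normal state $\psi$, we set $S(t)=S_{\M_t}(\psi)$. This is an increasing function of $t$.

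\subsection{Bulk and boundary terms}

For $\epsilon>0$, let $E_s$ be the rotated Petz maps of the inclusion $\M_t\subset\M_{t+\epsilon}$, formed on $\hcal_{\M_{t+\epsilon}}$. Let
\[
 \N_{t,\epsilon}:=\{E_s(x):x\in\M_t,\ s\in\mathbb R\}''
\]
be the shadow of $\M_t$ in itself. One may think of it as the algebra that modular theory places one step before $\M_t$, given that $\M_{t+\epsilon}$ lies one step after it. Theorem~\ref{thm:main} with $\A=\B=\M_t$ gives at once:

\begin{theorem}\label{thm:bulk}
For every increasing family and every normal state with $S(t+\epsilon)<\infty$,
\begin{equation}\label{eq:bulk}
 S(t+\epsilon)-2S(t)+S(t-\epsilon)=D_{t,\epsilon}+\big(S(t-\epsilon)-S_{\N_{t,\epsilon}}\big),
 \qquad\text{where }D_{t,\epsilon}\geq0 .
\end{equation}
If the state is faithful on $\M_{t+\epsilon}$, then $D_{t,\epsilon}$ is given by \eqref{eq:sos}.
\end{theorem}

Borrowing the terminology of \cite{BCD22}, we call $D_{t,\epsilon}$ the \emph{boundary term} and the bracket the \emph{bulk term}; the two decompositions are compared in Example~\ref{ex:thermal}. The bulk term measures how far the family departs from its modular prediction. It can be controlled by an inclusion of algebras, uniformly in the state.

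\begin{corollary}\label{cor:kappa}
\begin{enumerate}[(a)]
\item If $\N_{t,\epsilon}\subset\M_{t-\epsilon}$ whenever $t\pm\epsilon\in I$, then $S:I\to[0,\infty]$ is convex for every normal state.
\item Let $I$ be open and $\kappa:I\to\mathbb R$ continuous. Suppose that for each $\delta>0$,
\[
 \N_{t,\epsilon}\subset\M_{t-\epsilon+(\kappa(t)+\delta)\epsilon^2}
\]
holds for all sufficiently small $\epsilon$, locally uniformly in $t$. If $S$ is finite on $I$, then it is locally Lipschitz continuous, and in the sense of distributions,
\begin{equation}\label{eq:kappa}
 S''+\kappa S'\geq0 .
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $S$ is midpoint convex by Theorem~\ref{thm:bulk}. The convexity inequality therefore holds for dyadic weights. Since $S$ is increasing, it extends to all weights by approximating the intermediate point from above.

For (b), choose $X\in C^2(I)$ with $X'>0$ and $X''=-(\kappa+2\delta)X'$. Define $t^-$ by $X(t^-)+X(t+\epsilon)=2X(t)$. Taylor's formula gives
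\[
 t^-=t-\epsilon+(\kappa(t)+2\delta)\epsilon^2+o(\epsilon^2),
\]
locally uniformly in $t$. For small $\epsilon$, we thus have $\N_{t,\epsilon}\subset\M_{t^-}$, and hence $2S(t)\leq S(t^-)+S(t+\epsilon)$. As in (a), $S\circ X^{-1}$ is convex on small intervals, and therefore convex. So $S'/X'$ is increasing, which means $S''+(\kappa+2\delta)S'\geq0$. Now let $\delta\to0$.
\end{proof}

\subsection{Endomorphisms}

The shadow is easy to estimate when the inclusion comes from a unitary. In the following, $J=J_\M$ and $\Delta=\Delta_\M$.

\begin{proposition}\label{prop:endo}
Let $V$ be a unitary with $V\Omega=\Omega$ and $V\M V^*\subset\M$, and set
\[
 R_s:=J\Delta^{-is}V^*\Delta^{is}J .
\]
The rotated Petz maps onto $V\M V^*$ are $E_s=\Ad(VR_s)$, and $R_s\M R_s^*\subset\M$. If a subalgebra $\B$ fulfils $R_s\B R_s^*\subset\B$ for all $s$, then in every normal state,
\begin{equation}\label{eq:endo}
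 S_{V\M V^*}+S_\B\leq S_\M+S_{V\B V^*}.
\end{equation}
\end{proposition}

\begin{proof}
The modular objects of $\A=V\M V^*$ are $VJV^*$ and $V\Delta V^*$. Hence \eqref{eq:petzcyclic} gives $E_s=\Ad(VR_s)$, and $E_s(\M)\subset\A$ means $R_s\M R_s^*\subset\M$. Under the assumption on $\B$, its shadow is contained in $V\B V^*$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:group}
Let $V(t)$ be a one-parameter unitary group that fixes $\Omega$, with $V(t)\M V(-t)\subset\M$ for $t\geq0$. Suppose that $J\Delta^{-is}V(t)\Delta^{is}J$ commutes with $V(t')$ for all $s,t,t'$. Then the entropy of every normal state is convex along the family $\M_t=V(-t)\M V(t)$, $t\leq0$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:endo} to the algebra $\M_{t+\epsilon}$ and the unitary $V(\epsilon)$. By the commutativity assumption, the operators $R_s$ for $\M_{t+\epsilon}$ are the same as those for $\M$, and they map every $\M_t$ into itself. Thus $\N_{t,\epsilon}\subset\M_{t-\epsilon}$, and Corollary~\ref{cor:kappa}(a) applies.
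\end{proof}

Note that no spectrum condition on the group is required.

\section{Half-sided modular inclusions}\label{sec:hsm}

In this section, $U(x)=e^{ixP}$ is a unitary group with $P\geq0$, $P\Omega=0$, and $U(x)\M U(-x)\subset\M$ for $x\geq0$. Every half-sided modular inclusion is of the form $U(1)\M U(-1)\subset\M$ for such a group, up to the sign of the modular parameter and of $P$ \cite{Wie93,AZ05}.

We set $\M_t=U(-t)\M U(t)$ for $t\leq0$, and label all modular objects of $\M_t$ by $t$. Borchers' theorem \cite{Bor92} states that
\begin{equation}\label{eq:borchers}
 \Delta_t^{is}U(x)\Delta_t^{-is}=U(e^{-2\pi s}x),\qquad J_tU(x)J_t=U(-x).
\end{equation}
Since $\Delta_{t-\epsilon}=U(\epsilon)\Delta_tU(-\epsilon)$, it follows that
\begin{equation}\label{eq:twoflows}
 \Delta_t^{is}\Delta_{t-\epsilon}^{-is}=U\big((e^{-2\pi s}-1)\epsilon\big).
\end{equation}

\subsection{The QNEC with a remainder}

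For $V=U(\epsilon)$, Eq.~\eqref{eq:borchers} gives $R_s=U(e^{2\pi s}\epsilon)$. So $E_s$ maps $\M_t$ onto $\M_{t-\epsilon-e^{2\pi s}\epsilon}$, and these algebras generate $\M_{t-\epsilon}$. Thus $\N_{t,\epsilon}=\M_{t-\epsilon}$, and the bulk term vanishes identically. We obtain:

\begin{theorem}\label{thm:qnec}
For every normal state $\psi$ on $\M$, the function $S$ is convex on $(-\infty,0]$. If $\psi$ is faithful on $\M_{t+\epsilon}$ and $S(t+\epsilon)<\infty$, then the second difference of $S$ equals the sum of squares \eqref{eq:sos}, and
\begin{equation}\label{eq:qnecrec}
 S(t+\epsilon)-2S(t)+S(t-\epsilon)\geq-\int\log F(\psi,\psi_s)\,d\mu(s).
\end{equation}
Here $F$ is taken on $\M_{t+\epsilon}$, and the states $\psi_s$ on $\M_{t+\epsilon}$ depend only on the restriction of $\psi$ to $\M_t$.
\end{theorem}

The first sentence is known \cite{CF20,Fau26a}. The bound \eqref{eq:qnecrec} may be compared with the recovery theorem of \cite{FHSW22}, where the reconstruction is linear in $\psi$ and the error is bounded by the first difference $S(t+\epsilon)-S(t)$. Our reconstruction is nonlinear, but its error is of order $\epsilon^2$ wherever $S$ is twice differentiable.

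\subsection{The case of equality}

By Petz's theorem (Lemma~\ref{lem:Apetz}), $S$ is constant on $[a,0]$ if and only if the cocycle $u_s^\M$ lies in $\M_a$ for all real $s$. We now show that half of this condition characterizes affine behaviour.

\begin{theorem}\label{thm:equality}
Let $\psi$ be a faithful normal state on $\M$ with $S(0)<\infty$, and let $a<0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $S$ is affine on $[a,0]$;
\item $u_s^\M\in\M_a$ for all $s\leq0$;
\item $u_s^\M\in\M_a$ for some $s<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and fix $s\leq0$. Let $\epsilon=|a|/m$ with an integer $m\geq2$, and let $t_j=a+j\epsilon$. By Theorem~\ref{thm:main}(c), the conditional cocycles $w_s^{t_j|t_{j-1}}$, $j=1,\dots,m$, are all equal. Their common value $w$ lies in $\M_{a+\epsilon}$.

The cocycle identity gives $(u_{-s}^t)^*=\sigma_{-s}^t(u_s^t)$. Together with \eqref{eq:w} and \eqref{eq:twoflows}, this yields
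\[
 u_s^{t_j}=w\,U(x)\,u_s^{t_{j-1}}\,U(-x),\qquad x=(e^{-2\pi s}-1)\epsilon\geq0 .
\]
We have $u_s^{t_0}\in\M_a$, and $\Ad U(x)$ maps $\M_{a+\epsilon}$ into itself. By induction on $j$, we find $u_s^\M\in\M_{a+\epsilon}$. Hence $U(\epsilon)u_s^\M U(-\epsilon)\in\M_a$, and (ii) follows as $m\to\infty$. Clearly (ii) implies (iii).

Assume (iii), and set
\[
 \lambda=e^{-2\pi s}>1,\qquad v=u_s^\M,\qquad Z=\Delta_{\psi,0}^{is}=v\Delta_0^{is}.
\]
Let $a/\lambda\leq t<0$. Since $v\in\M_a\subset\M_{\lambda t}$, Eq.~\eqref{eq:borchers} gives $Z\M_tZ^*=\M_{\lambda t}$. For $x\in\M_t$, we have $Zx\Omega=x'\Omega$ with $x'=ZxZ^*v\in\M_{\lambda t}$. Moreover $\psi(x'x'^*)=\psi(xx^*)$, because $\Ad Z$ preserves $\psi$. By \eqref{eq:rel}, $Z$ thus identifies the quadratic forms of the two relative modular operators on their cores. Therefore
\begin{equation}\label{eq:Zcov}
 Z\Delta_{\psi,t}Z^*=\Delta_{\psi,\lambda t}.
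\end{equation}

From \eqref{eq:cocycle}, \eqref{eq:w} and \eqref{eq:twoflows}, we have for all real $r$,
\[
 \Delta_{\psi,0}^{ir}\Delta_{\psi,t}^{-ir}=w_r^{0|t}\,U\big(t(1-e^{-2\pi r})\big).
\]
We conjugate this equation with $Z$, use \eqref{eq:Zcov}, and compare with the same equation for $\lambda t$. With $y=\lambda t(1-e^{-2\pi r})$, the result is
\[
 Q(y):=vU(y)v^*U(-y)=\big(Zw_r^{0|t}Z^*\big)^*\,w_r^{0|\lambda t}.
\]
By Lemma~\ref{lem:rate}, the right-hand side has rate $S(t)-S(\lambda t)$ as a function of $r$. On the other hand, $y=2\pi\lambda tr+o(r)$, and the function $y\mapsto\psi(Q(y))$ does not depend on $t$. Hence $S(t)-S(\lambda t)=ct$ with a constant $c$.

For $t\in[a,0)$, summation now gives
\[
 S(\lambda^{-m}t)-S(t)=ct\,(\lambda^{-1}+\dots+\lambda^{-m}).
\]
Since $S(t)=S_\M(\psi\circ\Ad U(-t))$, lower semicontinuity and monotonicity show that $S(t)\to S(0)$ as $t\nearrow0$. Letting $m\to\infty$, we obtain $S(0)-S(t)=ct/(\lambda-1)$, which is (i).
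\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Quantum mechanics}

\begin{example}
Let $\M$ be a tensor product of three matrix algebras and $\omega$ its normalized trace. Let $\A$ and $\B$ be generated by the factors $1,2$ and $2,3$ respectively. Then $\sh_\A(\B)$ is the second factor, and \eqref{eq:ssa} is strong subadditivity. In terms of the reduced density matrices of $\psi$, the glued state has density matrix
\[
 \rho_{12}^{1/2+is}\rho_2^{-1/2-is}\,\rho_{23}\,\rho_2^{-1/2+is}\rho_{12}^{1/2-is}.
\]
\end{example}

Theorem~\ref{thm:main}(b) is here the recovery bound of \cite{JRSWW18} for the conditional mutual information. Whenever a conditional expectation exists, our condition on $\N$ cannot be weakened among the subalgebras of $\A\cap\B$:

\begin{example}\label{ex:converse}
Suppose that there is an $\omega$-preserving conditional expectation $E:\M\to\A$, and let $\N\subset\A\cap\B$. Then \eqref{eq:ssa} holds for all normal states if and only if $\sh_\A(\B)\subset\N$.
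\end{example}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, let $\psi=\psi\circ E$ with $c\,\omega\leq\psi\leq c^{-1}\omega$ for some $c>0$. Then $S_\M=S_\A<\infty$, so \eqref{eq:ssa} forces $S_\B=S_\N$. Let $\tilde E:\B\to\N$ be the Petz map of this inclusion at $s=0$. Lemma~\ref{lem:Apetz} gives $\psi(E(b))=\psi(b)=\psi(\tilde E(b))$ for $b\in\B$. The states considered separate the points of $\A$, and hence $E(b)=\tilde E(b)\in\N$.
\end{proof}

\subsection{Wedges and null cuts}

\begin{example}
Let $\M$ be the algebra of a wedge $\mathcal W$ in the vacuum representation of a translation covariant net with positive energy. For $a$ with $\mathcal W+a\subset\mathcal W$, let $S(a)$ be the entropy on the algebra of $\mathcal W+a$. Then for any two such vectors, lightlike or not, and every normal state,
\begin{equation}\label{eq:wedge}
 S(a)+S(a')\leq S(0)+S(a+a').
\end{equation}
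\end{example}

\begin{proof}
Each such vector is a sum of two lightlike vectors along the horizons and a vector along the edge. The lightlike translations fulfil Borchers' relations, and those along the edge commute with $J$ and $\Delta$. Hence, if $V$ is the translation by $a$, all $R_s$ are translations. They map $\M$ into itself, and therefore also the algebra $\B$ of $\mathcal W+a'$. Now use \eqref{eq:endo}.
\end{proof}

The same argument applies to any two commuting groups of the kind considered in Sec.~\ref{sec:hsm}, such as those that move a cut of a null plane. In that setting, \eqref{eq:wedge} contains both the QNEC and the strong superadditivity of \cite{CTT17}. For spacelike shifts, compare \cite{HLM26}. In all these cases, Theorem~\ref{thm:main} adds the exact formula, the recovery bound and the condition for equality.

\subsection{CCR algebras and inner functions}

Let $H$ be a standard subspace of a one-particle space, and let $\M$ be its Weyl algebra in the Fock representation. The modular objects are second quantizations. For Weyl subalgebras of standard subspaces, \eqref{eq:petzcyclic} therefore turns \eqref{eq:square} into an inclusion of one-particle subspaces. The conclusion holds for all normal states, coherent or not.

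Specifically, let $H$ be the half-line subspace of the $U(1)$-current, and let $P_1>0$ be the generator of the translations that map $H$ into itself. A function $\varphi$ on the upper half-plane is called \emph{symmetric inner} if it is bounded and holomorphic, with $|\varphi(p)|=1$ and $\varphi(-p)=\overline{\varphi(p)}$ for almost all real $p$. Longo and Witten \cite{LW11} showed that a unitary function of $P_1$ maps $H$ into itself if and only if it equals $\varphi(P_1)$ for such a $\varphi$.

\begin{example}\label{ex:inner}
Let $V_\varphi$ be the second quantization of $\varphi(P_1)$, and let $S(\varphi)$ be the entropy on $V_\varphi\M V_\varphi^*$. For all symmetric inner functions $\varphi,\chi$ and all normal states,
\[
 S(\varphi)+S(\chi)\leq S(1)+S(\varphi\chi).
\]
In particular, for $\varphi_t(p)=\exp\big(itp/(1-p^2)\big)$, the function $t\mapsto S(\varphi_t)$ is convex on $[0,\infty)$. No two distinct algebras in this family form a half-sided modular inclusion with respect to $\Omega$.
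\end{example}

\begin{proof}
By the one-particle version of \eqref{eq:borchers}, the operator $R_s$ for $V_\varphi$ is the second quantization of $\varphi(e^{2\pi s}P_1)$. It commutes with $V_\chi$, so \eqref{eq:endo} applies with $\B=V_\chi\M V_\chi^*$.

The function $G(p)=p/(1-p^2)$ is odd and has positive imaginary part in the upper half-plane. So $\varphi_t=e^{itG}$ is symmetric inner for $t\geq0$, and Corollary~\ref{cor:group} gives convexity. If $\sigma_s^\M$ mapped $V_{\varphi_t}\M V_{\varphi_t}^*$ into itself for some $s\neq0$ and $t>0$, then $\varphi_t(e^{-2\pi s}p)/\varphi_t(p)$ would be inner. But this function is unbounded near $p=1$. The other inclusions in the family are unitarily equivalent to these.
\end{proof}

Thus half-sided modular inclusions are not the only source of convexity. The argument also applies to the wedge algebras of integrable models with a factorizing S-matrix \cite{Lec03}, with $P_1$ a lightlike component of the one-particle momentum. There, $V_\varphi$ restricts to the $S$-symmetric Fock space and acts on the wedge-local fields through $\varphi(P_1)$. The modular objects are again given by tensor powers of the one-particle ones, with a reversal of the tensor factors in $J$ \cite{BL04}, so the operators $R_s$ have the same form.

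\subsection{Thermal states}

Let $\omega$ be a KMS state at inverse temperature $\beta$ for a translation covariant net on the real line. Let $\M$ be the global von Neumann algebra, and let $\M_t$ be the algebra of $(-\infty,t)$. The inclusion $\M_0\subset\M$ is half-sided modular, and $\M_t=U(x)\M U(-x)$ with $x=e^{-2\pi t/\beta}$ for the associated group $U$ \cite{BY99}.

\begin{example}\label{ex:thermal}
In this situation, Sec.~\ref{sec:hsm} gives $\N_{t,\epsilon}=\M_{t^-}$, where
\[
 e^{-2\pi t^-/\beta}=2e^{-2\pi t/\beta}-e^{-2\pi(t+\epsilon)/\beta},
 \qquad t^-=t-\epsilon+\tfrac{2\pi}{\beta}\epsilon^2+O(\epsilon^3).
\]
Hence $S''+\frac{2\pi}\beta S'\geq0$ in every normal state, on any open interval where $S$ is finite.
\end{example}

For the coherent state of the $U(1)$-current with test function $f$, it is shown in \cite{BCD22} that
\[
 S(t)=\beta\int_{-\infty}^t\big(1-e^{2\pi(x-t)/\beta}\big)f'(x)^2\,dx .
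\]
After division by $\epsilon^2$, our bulk term tends to $-\frac{2\pi}\beta S'(t)$ and our boundary term to $2\pi f'(t)^2$. These are the bulk and boundary terms of that paper. They also show that the constant $\kappa=2\pi/\beta$ in \eqref{eq:kappa} is optimal here.

\section{Conclusions}\label{sec:conclusions}

We have shown that strong subadditivity holds for any two subalgebras of a von Neumann algebra, once their intersection is replaced with the shadow of one in the other. The QNEC is the case where the two subalgebras coincide. The same theorem supplies an exact formula for the second difference of the entropy, a recovery bound, and the conditions for equality. It also separates bulk from boundary terms for general families of algebras and general states.

The result has two limitations. First, the shadow of $\B$ may be all of $\A$, and then \eqref{eq:ssa} reduces to monotonicity. Second, our criterion for convexity is sufficient, but we have proved a converse only in the situation of Example~\ref{ex:converse}. A necessary and sufficient condition for general inclusions remains open.

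It would be of interest to estimate shadows where the modular groups do not act geometrically, for instance for double cones in massive theories. The condition on the shadow enters only through the norm in Lemma~\ref{lem:glue}, so an approximate version of that lemma may already give useful bounds on the bulk term. Another natural question is whether Theorem~\ref{thm:main} extends to reference weights, as the QNEC does \cite{Fau26a}.

\appendix
\section{Modular theory and relative entropy}

We use the standard theory of the natural cone and of Connes cocycles \cite{Tak03}. This includes the cocycle identity $u_{s+r}=u_s\sigma_s(u_r)$ and the estimate $\|\xi_\psi-\xi_\varphi\|^2\leq\|\psi-\varphi\|$ for vectors in the natural cone.

The relative entropy $S_\X(\psi)\in[0,\infty]$ is defined for all normal states. It vanishes at $\psi=\omega$, it is convex and lower semicontinuous in $\psi$, and it increases with $\X$ \cite{Ara76}, \cite[Ch.~5]{OP04}. In the following lemmas, we fix a subalgebra $\X$ and omit it from the notation.

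\begin{lemma}\label{lem:Aanalytic}
Let $c\,\omega\leq\psi\leq c^{-1}\omega$ with $c>0$. Then there is a bounded, strongly$^*$ continuous function $u(z)\in\X$ on $|\re z|\leq\frac12$, holomorphic in the interior, with $u(is)=u_s$ and $u(z)\Omega=\Delta_\psi^z\Omega$.
\end{lemma}

\begin{proof}
A bounded, $\sigma$-weakly continuous extension that is holomorphic in the interior is given by \cite[Theorem~VIII.3.17]{Tak03}, applied to $\psi\leq c^{-1}\omega$ and to $\omega\leq c^{-1}\psi$. By the cocycle identity, $u(z+is)=u_s\sigma_s(u(z))$. So the boundary values are strongly$^*$ continuous, and by the Poisson formula the whole function is. The last equation holds on the imaginary axis, and it extends by analytic continuation.
\end{proof}

\begin{lemma}\label{lem:Acont}
If faithful normal states $\psi^{(k)}$ converge in norm to a faithful state $\psi$, then their vectors in the natural cone converge, and $\Delta_{\psi^{(k)}}^{is}\to\Delta_\psi^{is}$ strongly. The cocycles converge strongly as operators on $\hcal$.
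\end{lemma}

\begin{proof}
The vectors converge by the estimate above. By \eqref{eq:rel}, the operators $\Delta_{\psi^{(k)}}^{1/2}$ then converge on the common core $\X\Omega$, hence in the strong resolvent sense \cite[Theorem~VIII.25]{RS80}. As $\Delta_\psi$ is injective, the imaginary powers converge strongly. Thus the cocycles converge on $\Omega$, and hence on the dense set $\M'\Omega$.
\end{proof}

\begin{lemma}[{\cite{Pet86}, \cite[Ch.~9]{OP04}}]\label{lem:Apetz}
Let $\N\subset\X$, let $E_0:\X\to\N$ be the Petz map, and let $\psi$ be faithful with $S_\X<\infty$. Then the following are equivalent: $S_\N=S_\X$; $u_s^\X\in\N$ for all $s\in\mathbb R$; $\psi\circ E_0=\psi$ on $\X$.
\end{lemma}

\end{document}
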